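\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\vp}{\boldsymbol\psi}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vR}{\boldsymbol R}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vpi}{\boldsymbol\pi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\Vad}{\mathcal V_{\rm ad}}
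\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Global maximal regularity and optimal control for a non-local
Cahn-Hilliard tumour growth model with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a non-local Cahn-Hilliard system for tumour growth, in which the phase
variable and a nutrient are coupled by chemotactic cross-diffusion. Global
solutions of maximal $L^p$ regularity were known only in the absence of
chemotaxis. We obtain them for every chemotaxis coefficient in the parabolic
range, for data of any size and without viscous relaxation. In two dimensions we
only add a mild growth condition on the second derivative of the potential. In
three dimensions the potential must also satisfy a one-dimensional inequality of
Hardy type, which we prove for a class containing all quartic double wells. The
main tool is an energy estimate whose time weight is singular at the final time.
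As an application, we prove existence of an optimal therapy and first-order
necessary optimality conditions for the model with chemotaxis.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumour through a phase variable $\phi$, close
to $1$ in the tumour and to $-1$ in the healthy tissue, whose evolution is fed by a
nutrient with concentration $\sigma$. We are concerned with the non-local version,
introduced in \cite{FLR}, of the model of \cite{HZO}. With constant mobilities and
two source terms, it reads
\begin{alignat}{2}
&\partial_t\phi-\Delta\mu=P(\phi)(\sigma+\chi(1-\phi)-\mu)-h(\phi)u
 \qquad&&\text{in }Q_T,\label{phi}\\
&\mu=AF'(\phi)+Ba\phi-BJ*\phi-\chi\sigma&&\text{in }Q_T,\label{mu}\\
&\partial_t\sigma-\Delta\sigma+\chi\Delta\phi=-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v
 \qquad&&\text{in }Q_T,\label{sigma}\\
&\dn\mu=\dn(\sigma-\chi\phi)=0&&\text{on }\Sigma_T,\label{bc}\\
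&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega,\label{ic}
\end{alignat}
where $\Omega\subset\R^N$, $N=2,3$, is a bounded domain, $Q_T=\Omega\times(0,T)$ and
$\Sigma_T=\partial\Omega\times(0,T)$.

Let us describe the terms involved. The chemical potential $\mu$ contains the
convolution over $\Omega$ with an adhesion kernel $J$, the function $a=J*1$, and a
double-well potential $F$, whose standard example is
\[F_{\rm reg}(s)=\tfrac14(1-s^2)^2.\]
The function $P$ regulates proliferation. The sources $u$ and $v$ stand for
radiotherapy, distributed through $h$, and chemotherapy. Finally, $\chi\ge0$ measures
chemotaxis. The diffusion matrix of the system has determinant
$AF''(\phi)+Ba-\chi^2$. Hence the usual hypothesis
\begin{equation}\label{range}
AF''+Ba\ge c_0>\chi^2
\end{equation}
is precisely the condition of uniform parabolicity.

Weak solutions were constructed in \cite{FLR}. Strong solutions with chemotaxis are
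available when relaxation terms are added, see \cite{SS,Fvisc}. For
\eqref{phi}--\eqref{ic} itself, the closest work, and the starting point of this
paper, is that of Fornoni \cite{F}, which builds on \cite{FGG}. He proved local
existence and uniqueness in the class
$W^{1,p}(0,t;L^p(\Omega))\cap L^p(0,t;W^{2,p}(\Omega))$ under \eqref{range}, and
global existence for $\chi=0$ and bounded $P$ \cite[Theorems 3.10 and 4.7]{F}. The
restriction $\chi=0$ comes from the use of Alikakos-Moser and De Giorgi iterations,
which are scalar techniques. We are not aware of a later result removing it.

The general theory of parabolic systems does not settle the matter. The principal
part of our system has the form $\partial_t\vp=\Delta(D\Phi(\vp))$, with $\Phi$
convex. For such systems, everywhere regularity of bounded solutions is known when
$\Phi$ is radial \cite{T}, while for cross-diffusion systems with an entropy one
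has partial regularity \cite{BRZ}. Other results on uniformly parabolic systems
concern two dimensions \cite{NS}, or restrict the ratio of the ellipticity constants
\cite{K}. In our case $\Phi$ is not radial, the ellipticity ratio is unbounded, and
no $L^\infty$ bound is known beforehand.

Our first main result, Theorem \ref{main}, gives global maximal regularity in the
whole range \eqref{range}. For $F=F_{\rm reg}$ it holds in both two and three
dimensions under the hypotheses of the local theory alone, so that $P$ need not be
bounded either (Corollary \ref{quartic}). For $N=2$ it covers every potential of
\cite{F} with $F''(s)\le C(1+s^2+F'(s)^2)$. For $N=3$ we ask in addition that a
certain Hardy constant of $F$ be less than $3$. This is a genuine restriction: we do
not prove global regularity for an arbitrary potential in three dimensions when
$\chi>0$ (see Remark \ref{open}).

The idea is the following. Testing the system by the time derivative of
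$\vm=(\mu,\sigma+\chi(1-\phi))$ bounds $\vm$ in $L^\infty(0,T;H^1(\Omega))$. This is
borderline for continuity if $N=2$, and half a derivative short if $N=3$. We fix a
time $t_0$ and test instead by
\[\partial_t\big[(t_0-t)^{-\gamma}(\vm(t)-\vm(t_0))\big].\]
The diffusion then contributes with a good sign. The only dangerous term contains no
space derivatives, and it splits into a term in $\phi$ and a term in
$\sigma-\chi\phi$, whatever the value of $\chi$. It can be absorbed, at each point of
$\Omega$, by a non-linear Hardy inequality in time. The outcome is a gain of almost
$\gamma$ derivatives, and for quartic potentials one can take $\gamma>1/2$.

Some ingredients are classical. Power weights in time are combined with Hardy's
inequality in linear maximal regularity theory \cite{PS}. Continuing a solution from
a bound on its modulus of continuity is the strategy of \cite{FGG,F}. The last step
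in two dimensions is in the spirit of Brezis and Gallou\"et \cite{BG}. We have not
found the weighted estimate above, or the Hardy inequality behind it, in the
literature.

Our second goal is the control problem studied in \cite{F} for $\chi=0$:

\medskip\noindent(CP) \emph{Minimise}
\begin{align*}
\mathcal J(\phi,\sigma,u,v)={}&\frac{\alpha_\Omega}2\int_\Omega|\phi(T)-\phi_\Omega|^2
+\frac{\alpha_Q}2\int_{Q_T}|\phi-\phi_Q|^2
+\frac{\beta_\Omega}2\int_\Omega|\sigma(T)-\sigma_\Omega|^2\\
&+\frac{\beta_Q}2\int_{Q_T}|\sigma-\sigma_Q|^2
+\frac{\alpha_u}2\int_{Q_T}|u|^2+\frac{\beta_v}2\int_{Q_T}|v|^2
\end{align*}
\emph{subject to \eqref{phi}--\eqref{ic} and to}
\[u\in\Uad=\{u_{\min}\le u\le u_{\max}\},\qquad
v\in\Vad=\{v_{\min}\le v\le v_{\max}\}.\]
We obtain an optimal pair and first-order necessary conditions in the presence of
chemotaxis. Unlike in the viscous setting of \cite{Fvisc}, no time regularity of the
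controls is needed.

The paper is organised as follows. Section \ref{s2} collects the hypotheses and the
two known theorems on which we rely. Section \ref{s3} is devoted to the Hardy
inequality. Global well-posedness is proved in Section \ref{s4}, and (CP) is treated
in Section \ref{s5}.

\section{Preliminaries and local existence}\label{s2}

Throughout, $\partial\Omega$ is of class $\mathcal C^2$, $T>0$ and $p\in(N+2,\infty)$.
We set $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{f\in H^2(\Omega):\dn f=0\}$. We write
$(\cdot,\cdot)$ and $\norm\cdot$ for the product and the norm of $H$, and
$\norm\cdot_r$ for the norm of $L^r(\Omega)$, also for vector-valued functions. For
$\tau\in(0,T]$ let
\[E(\tau)=W^{1,p}(0,\tau;L^p(\Omega))\cap L^p(0,\tau;W^{2,p}(\Omega))
\cap\mathcal C^0([0,\tau];W^{2-2/p,p}(\Omega)),\]
with the sum of the three norms. By the trace theorem, the third norm is bounded,
uniformly in $\tau$, by the first two and by the $W^{2-2/p,p}$ norm of the initial
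value. Recall that $W^{2-2/p,p}(\Omega)\hookrightarrow\mathcal C^1(\overline\Omega)$,
and that $E(T)$ is compactly embedded in
$\mathcal C^0([0,T];\mathcal C^1(\overline\Omega))$.

The following are the hypotheses of the local theory of \cite{F}.
\begin{enumerate}[label=\textbf{A\arabic*.},itemsep=0pt]
\item $A,B>0$ and $\chi\ge0$.
\item $J\in W^{1,1}_{\rm loc}(\R^N)$ is even, $a\ge0$, and
 $\sup_{x\in\Omega}\int_\Omega(|J|+|\nabla J|)(x-y)\de y<\infty$.
\item $F\in\mathcal C^2(\R)$, and $AF''(s)+Ba(x)\ge c_0>\chi^2$ on $\Omega\times\R$.
\item $F(s)\ge c_2s^2-c_1$, with $c_2>\chi^2/A$.
\item $|F'(s)|^\nu\le c_3F(s)+c_4$, with $\nu\in(1,2]$ and $c_3>0$.
\item $P$ is continuous and $0\le P(s)\le c_5(1+|s|^{4/3})$.
\item $h$ is continuous and bounded.
\end{enumerate}
\begin{enumerate}[label=\textbf{B\arabic*.},itemsep=0pt]
\item $J\in W^{2,1}_{\rm loc}(\R^N)$, or $J$ is admissible in the sense of
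 \cite[Definition 3.6]{F}, as Newton and Bessel kernels are.
\item $F\in\mathcal C^4(\R)$.
\item $P\in\mathcal C^1(\R)$.
\item $h\in\mathcal C^1(\R)$.
\item $u,v\in L^\infty(Q_T)$.
\item $\phi_0,\sigma_0\in W^{2-2/p,p}(\Omega)$ satisfy \eqref{bc}, with $\mu$ given by
 \eqref{mu}.
\end{enumerate}
By A2, the map $f\mapsto J*f$ is bounded from $L^r(\Omega)$ to $W^{1,r}(\Omega)$ for
$1\le r\le\infty$. By B1, it is bounded from $L^r(\Omega)$ to $W^{2,r}(\Omega)$ for
$1<r<\infty$, see \cite[Remark 3.7]{F}. In particular, $a\in W^{2,p}(\Omega)$. For
global existence we also assume:
\begin{enumerate}[label=\textbf{B\arabic*.},start=7]
\item $F''(s)\le c_6(1+s^2+F'(s)^2)$. Moreover, either $P$ is bounded or $F$ is a
 polynomial of degree at least four.
\end{enumerate}
The letter $C$ denotes constants that may depend on $\Omega$, $T$, $p$, the structural
data and the initial data. They depend on $u$ and $v$ only through an upper bound for
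their $L^\infty$ norms.

\begin{theorem}[{\cite[Theorem 3.10]{F}}]\label{local}
Assume A1--A7 and B1--B6. There are $t^+\in(0,T]$ and a unique solution of
\eqref{phi}--\eqref{ic} on $[0,t^+)$ with $\phi,\sigma\in E(\tau)$ for all $\tau<t^+$.
If $t^+<T$, then $(\phi,\sigma)(t)$ is unbounded in $W^{2-2/p,p}(\Omega)^2$ as
$t\to t^+$.
\end{theorem}

The next statement is a special case of \cite[Theorem 2.1]{DHP}. Its ellipticity and
Lopatinskii-Shapiro conditions hold because, with frozen coefficients, the problem
diagonalises into two heat equations with Neumann conditions.

\begin{theorem}\label{linear}
Let $\mathbb M$ be a continuous field of symmetric positive definite $2\times2$
matrices on $\overline{Q_T}$. Let $\boldsymbol f\in L^p(Q_T)^2$, and let
$\boldsymbol y_0\in W^{2-2/p,p}(\Omega)^2$ with $\dn\boldsymbol y_0=0$. Then the problem
$\partial_t\boldsymbol y-\mathbb M\Delta\boldsymbol y=\boldsymbol f$,
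$\dn\boldsymbol y=0$, $\boldsymbol y(0)=\boldsymbol y_0$ has a unique solution in
$E(T)^2$, and
\[\norm{\boldsymbol y}_{E(T)}\le C_{\mathbb M}\big(\norm{\boldsymbol f}_{L^p(Q_T)}
+\norm{\boldsymbol y_0}_{W^{2-2/p,p}(\Omega)}\big).\]
\end{theorem}

Extending $\boldsymbol f$ by zero, one sees that the same constant works on every
interval $(0,\tau)$ with $\tau\le T$.

We now rewrite the system. Let
\[G(x,s)=AF'(s)+(Ba(x)-\chi^2)s+\chi^2,\qquad b=\partial_sG\ge b_0:=c_0-\chi^2>0.\]
For the solution of Theorem \ref{local} we put
\[w=\sigma+\chi(1-\phi),\quad z=G(\cdot,\phi),\quad K=BJ*\phi,\quad
\vp=(\phi,\sigma),\quad\vm=(\mu,w).\]
All these functions belong to $E(\tau)$ for $\tau<t^+$. Equations
\eqref{phi}--\eqref{bc} become
\begin{equation}\label{sys}
\partial_t\vp=\Delta\vm+\vR,\qquad\dn\vm=0,\qquad\mu=z-\chi w-K,
\end{equation}
where $R_1=P(\phi)(w-\mu)-h(\phi)u$ and $R_2=-P(\phi)(w-\mu)+v$. For every vector
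$\boldsymbol f=(f_1,f_2)$ we have
\begin{equation}\label{alg}
\boldsymbol f\cdot\vm=f_1(z-K)+(f_2-\chi f_1)w.
\end{equation}
This remains true if one linear operation in time is applied to all of $\vm,z,K,w$.
Note that $f_2-\chi f_1=\partial_tw$ when $\boldsymbol f=\partial_t\vp$.

Since $\dn\mu=0$, an integration by parts gives
$\partial_tK=B(\nabla J*\nabla\mu+J*R_1)$. Thus
\begin{equation}\label{Kt}
\norm{\partial_tK}_r\le C(\norm{\nabla\mu}_r+\norm{R_1}_r),\qquad1\le r\le p.
\end{equation}
Finally, $|G(x,s)|\ge b_0|s|-C$, and so $|s|+|F'(s)|\le C(1+|G(x,s)|)$. Then B7 yields
\begin{equation}\label{growth}
b(x,s)(1+P(s))^2\le C(1+G(x,s)^2).
\end{equation}
Indeed, this is immediate if $P$ is bounded. If $F$ is a polynomial of degree $n\ge4$,
the left-hand side is $O(|s|^{n+2/3})$ by A6, while $G^2$ grows like $|s|^{2n-2}$.

\section{A non-linear Hardy inequality}\label{s3}

In this section $b$ is a continuous non-negative function of one variable on an
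interval $I$, and $g$ is a primitive of $b$. We set
\[\cB(s,s_0)=\int_{s_0}^s(g(r)-g(s_0))\de r,\]
so that $0\le\cB(s,s_0)\le(s-s_0)(g(s)-g(s_0))$.

\begin{definition}
The \emph{Hardy constant} $\varkappa(b;I)\in[0,\infty]$ is the least $\kappa$ such that
\begin{equation}\label{hardy}
\int_0^\tau\frac{\cB(y(\theta),y(0))}{\theta^2}\de\theta
\le\kappa\int_0^\tau b(y)|y'|^2\de\theta
\end{equation}
for all $\tau>0$ and all $y\in H^1(0,\tau)$ with values in $I$.
\end{definition}

Both sides of \eqref{hardy} are linear in $b$. Hence the Hardy constant of a sum is at
most the larger of the two constants. Also, $\varkappa(b;\R)$ is unchanged by
translations of $b$ and by multiplication by positive numbers.

\begin{proposition}\label{hconst}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $0<b_0\le b\le\Lambda b_0$ on $I$, then $\varkappa(b;I)\le2\sqrt\Lambda$.
\item If $b(s)=\beta(|s|)^2$, where $\beta:[0,\infty)\to[0,\infty)$ is continuous and
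concave, then $\varkappa(b;\R)\le11/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (ii) the function $\beta$ is non-decreasing, and we may assume that it is positive
on $(0,\infty)$. In both cases let $\upsilon$ be a primitive of $\sqrt b$, with
$\upsilon(0)=0$ in case (ii), and define $\varrho$ by
$\varrho(\upsilon(s))=\sqrt{b(s)}$. Put $Y=\upsilon(y)$ and $Y_0=Y(0)$. Then
\begin{equation}\label{double}
b(y)|y'|^2=|Y'|^2,\qquad
\cB(y,y(0))=\int_{Y_0}^Y\int_{Y_0}^l\frac{\varrho(k)}{\varrho(l)}\de k\de l.
\end{equation}
In case (i) the double integral is at most $\sqrt\Lambda(Y-Y_0)^2/2$. The claim follows
from the classical inequality
$\int_0^\tau\theta^{-2}(Y-Y_0)^2\le4\int_0^\tau|Y'|^2$.

In case (ii), concavity gives
$2\beta'(s)\upsilon(s)\le\int_0^s2\beta'\beta\le\beta(s)^2$ for a.e.\ $s>0$. Thus
$\beta^2/\upsilon$ is non-increasing. So $\varrho$ is even, and on $(0,\infty)$ it is
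non-decreasing while $\varrho(k)^2/k$ is non-increasing. Consequently
\[\cB(y,y(0))\le M(Y,Y_0):=\int_{Y_0}^Y\int_{Y_0}^l\max\{1,|k/l|^{1/2}\}\de k\de l.\]
It suffices to prove that
$\int_0^\tau\theta^{-2}M(Y,Y_0)\le\frac{11}4\int_0^\tau|Y'|^2$. If $Y_0=0$, then
$M=Y^2/2$ and the classical inequality applies. Otherwise we may assume $Y_0=1$, since
$M(\lambda Y,\lambda Y_0)=\lambda^2M(Y,Y_0)$ for $\lambda\ne0$.

We use the usual verification argument of the calculus of variations. Write
$M=M(Y,1)$ and $\rho=|Y|^{1/2}$. The second column below is obtained by direct
integration, and the third defines a function $S=S(Y)$:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&3M&S&\mathrm dS/\mathrm dY\\\hline
Y\ge1&\frac32(Y-1)^2&3(Y-1)^2&6(Y-1)\\
0\le Y\le1&(1-\rho)^2(\rho^2+2\rho+3)&(1-\rho)^2(7\rho^2+10\rho+5)&-2(1-\rho)(7\rho+4)\\
-1\le Y\le0&3+4\rho+2\rho^4&5+6\rho^2&-6\\
Y\le-1&3+\frac32(1-Y)^2&3+2(1-Y)^2&-4(1-Y)
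\end{array}\]
The function $S$ is locally Lipschitz and $0\le S\le C(Y-1)^2$. We claim that
\begin{equation}\label{calib}
(\mathrm dS/\mathrm dY)^2\le33\,(S-3M).
\end{equation}
In the first and last rows this reduces to $36\le99/2$ and $16\le33/2$. In the second
row, after division by $(1-\rho)^2$, it reads
\[196\rho^2+224\rho+64\le198\rho^2+264\rho+66.\]
In the third row we have $S-3M=1+(1-2\rho)^2+2\rho^2(1-\rho^2)$. Here
$(1-2\rho)^2\ge1/9$ if $\rho\notin[\frac13,\frac23]$, and $2\rho^2(1-\rho^2)\ge10/81$
otherwise. Hence $S-3M\ge10/9>36/33$, and \eqref{calib} is proved.

By Young's inequality and \eqref{calib}, for a.e.\ $\theta$,
\[\Big(\frac{S(Y)}\theta\Big)'\le\frac{33}4|Y'|^2
+\frac1{\theta^2}\Big(\frac1{33}\Big(\frac{\mathrm dS}{\mathrm dY}\Big)^2-S\Big)
\le\frac{33}4|Y'|^2-\frac{3M}{\theta^2}.\]
Since $Y\in H^1(0,\tau)$, we have $S(Y(\theta))=o(\theta)$ as $\theta\to0$.
Integrating and using $S\ge0$, we conclude.
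\end{proof}

We shall use \eqref{hardy} in the following weighted form.

\begin{lemma}\label{whardy}
Let $\varkappa(b;I)\le\kappa$ and $0<\gamma<1-2/p$. If $y\in W^{1,p}(0,\tau)$ takes
values in $I$, then
\begin{align*}
\int_0^\tau y'\,\big(\theta^{-\gamma}(g(y)-g(y(0)))\big)'\de\theta
\ge{}&\Big(1-\frac{\gamma\kappa}{1+\gamma}\Big)
\int_0^\tau\theta^{-\gamma}b(y)|y'|^2\de\theta\\
&-\gamma\tau^{-1-\gamma}\cB(y(\tau),y(0)).
\end{align*}
\end{lemma}

\begin{proof}
By H\"older's inequality, $\theta^{-\gamma}|y'|^2$ is integrable and
$\cB(y,y(0))=O(\theta^{2-2/p})$. As $y'(g(y)-g(y(0)))$ is the derivative of
$\cB(y,y(0))$, the left-hand side equals
\[\int_0^\tau\theta^{-\gamma}b(y)|y'|^2\de\theta
-\gamma(1+\gamma)\int_0^\tau\theta^{-2-\gamma}\cB(y,y(0))\de\theta
-\gamma\tau^{-1-\gamma}\cB(y(\tau),y(0)).\]
Applying \eqref{hardy} to $\vartheta\mapsto y(\vartheta^{1/(1+\gamma)})$, which lies in
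$H^1(0,\tau^{1+\gamma})$, we get
\[(1+\gamma)^2\int_0^\tau\theta^{-2-\gamma}\cB(y,y(0))\de\theta
\le\kappa\int_0^\tau\theta^{-\gamma}b(y)|y'|^2\de\theta.\qedhere\]
\end{proof}

Returning to $b(x,s)=AF''(s)+Ba(x)-\chi^2$, we can state our last hypothesis.
\begin{enumerate}[label=\textbf{B\arabic*.},start=8]
\item If $N=3$, then $\varkappa_F:=\sup_{x\in\Omega}\varkappa(b(x,\cdot);\R)<3$.
\end{enumerate}

\begin{remark}\label{examples}
Assume A3, and suppose that
\begin{equation}\label{class}
F''(s)=F''(s_*)+\beta(|s-s_*|)^2
\end{equation}
for some $s_*\in\R$, with $\beta$ as in Proposition \ref{hconst}(ii). Then
$b(x,s)=b(x,s_*)+A\beta(|s-s_*|)^2$, and $b(x,s_*)>0$. Therefore
$\varkappa_F\le11/4$, \emph{however small $c_0-\chi^2$ is}. Moreover
$F''(s)\le C(1+s^2)$, as required in B7. Every quartic polynomial with positive
leading coefficient satisfies \eqref{class} with $\beta$ linear. So do some double
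wells of quadratic growth, such as $s^2/2-\lambda\log\cosh s$ with $\lambda>1$, for
which $\beta=\sqrt\lambda\tanh$.
\end{remark}

\section{Strong global well-posedness}\label{s4}

In this section we assume A1--A7 and B1--B7, and we consider the solution of Theorem
\ref{local}. We write $b$ for $b(\cdot,\phi)$ when no confusion can arise, and we set
\[\cD(t)=\int_\Omega\big(b\,|\partial_t\phi|^2+|\partial_tw|^2\big)\de x.\]
Since $b\ge b_0$ and $\partial_t\sigma=\partial_tw+\chi\partial_t\phi$, we have
$\norm{\partial_t\vp}^2\le C\cD$.

\subsection{Energy estimates}

\begin{proposition}\label{energy}
We have $\int_0^{t^+}\cD\de t\le C$. Moreover, for a.e.\ $t\in(0,t^+)$,
\begin{gather}
\norm\vm_V+\norm z_V+\norm\phi_6+\norm{\sqrt b}_6+\norm\vR_3
+\norm{\partial_tK}+\norm K_{W^{1,6}(\Omega)}\le C,\label{en1}\\
\norm\vm_{H^2(\Omega)}^2\le C(1+\cD),\qquad
\norm{\partial_tz}_{3/2}^2\le C\cD.\label{en2}
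\end{gather}
\end{proposition}

\begin{proof}
Let $\Psi(x,s)=C_0+\int_0^sG(x,r)\de r$, with $C_0$ so large that
$\Psi\ge1+b_0s^2/4$. Then $|F|\le C\Psi$, and A5 gives $|G|\le C\Psi$. Set
$\mathcal E=\int_\Omega(\Psi(\cdot,\phi)+w^2/2)$. Testing \eqref{sys} by $(\mu+K,w)$
and using \eqref{alg}, we find
\begin{align*}
\ddt\mathcal E+\norm{\nabla\vm}^2+\int_\Omega P(\phi)(w-\mu)^2
={}&-(\nabla\mu,\nabla K)+(P(\phi)(w-\mu),K)\\
&-(h(\phi)u,z-\chi w)+(v,w).
\end{align*}
Here $\norm{\nabla K}^2\le C\norm\phi^2\le C\mathcal E$, and the last two terms are at
most $C\mathcal E$. Also $\int_\Omega P(\phi)K^2\le C\mathcal E$. This is clear if $P$
is bounded, and in the polynomial case the integral is at most
$C(1+\norm\phi_4^4)\le C\mathcal E$. By the inequalities of Young and Gronwall,
\begin{equation}\label{first}
\sup_{(0,t^+)}\mathcal E+\int_0^{t^+}\norm{\nabla\vm}^2\de t\le C.
\end{equation}
In particular, $z$ and $\vm$ are bounded in $L^1(\Omega)$ and $K$ is bounded in $V$.
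Since $z=\mu+\chi w+K$, Poincar\'e's inequality yields
\begin{equation}\label{poinc}
\norm\vm_V+\norm z_V\le C(1+\norm{\nabla\vm}).
\end{equation}

Next we test \eqref{sys} by $\partial_t\vm$. By \eqref{alg},
\[\cD+\frac12\ddt\norm{\nabla\vm}^2=(\partial_t\phi,\partial_tK)
+(R_1,b\,\partial_t\phi-\partial_tK)+(R_2-\chi R_1,\partial_tw).\]
By \eqref{Kt}, the right-hand side is at most
$\frac12\cD+C\norm{\nabla\vm}^2+C\int_\Omega b|\vR|^2$. From \eqref{growth},
\eqref{poinc} and $V\hookrightarrow L^4(\Omega)$ we get
\[\int_\Omega b|\vR|^2\le C\int_\Omega(1+z^2)(1+|\vm|^2)
\le C(1+\norm{\nabla\vm}^2)^2.\]
One factor $1+\norm{\nabla\vm}^2$ is integrable in time by \eqref{first}. Hence
Gronwall's lemma bounds $\sup\norm{\nabla\vm}$ and $\int_0^{t^+}\cD$.

By \eqref{poinc}, $\vm$ and $z$ are now bounded in $V\hookrightarrow L^6(\Omega)$. The
rest of \eqref{en1} follows from \eqref{Kt}, A2 and the pointwise bounds
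\[|\phi|+\sqrt b\le C(1+|z|),\qquad|\vR|\le C(1+|z|)(1+|\vm|).\]
The first inequality in \eqref{en2} is elliptic regularity for
$\Delta\vm=\partial_t\vp-\vR$. The second follows from
$\norm{b\,\partial_t\phi}_{3/2}\le\norm{\sqrt b}_6\norm{\sqrt b\,\partial_t\phi}$.
\end{proof}

\subsection{The weighted estimate}

We come to the central step. For $\gamma\in(0,1)$ let
\[r_\gamma=\frac6{3-2\gamma}.\]
Observe that $r_\gamma\ge2+4\gamma/3$, and that $r_\gamma>3$ exactly when $\gamma>1/2$.

\begin{proposition}\label{weighted}
Let $0<t_*<\tau<t^+$ and $I_x=\phi(x,[0,\tau])$. Suppose that $\kappa\ge2$,
$\delta\in(0,1)$ and $0<\gamma\le N/(N+2)$ satisfy
\[\varkappa(b(x,\cdot);I_x)\le\kappa\quad\text{for all }x\in\Omega,\qquad
\gamma\kappa\le(1-\delta)(1+\gamma).\]
Then, for a.e.\ $t_0\in(t_*,\tau)$,
\begin{equation}\label{west}
\int_0^{t_0}\frac{\cD(t)}{(t_0-t)^\gamma}\de t
+\gamma\int_0^{t_0}\frac{\norm{\nabla\vm(t)-\nabla\vm(t_0)}^2}{(t_0-t)^{1+\gamma}}\de t
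\le C.
\end{equation}
Moreover, for all $t_0\in[t_*,\tau]$ and $2\le r<r_\gamma$,
\begin{equation}\label{Lr}
\int_\Omega|\nabla\vm(t_0)|^r\de x\le\frac C{\gamma(r_\gamma-r)}.
\end{equation}
The constants may depend on $t_*$ and $\delta$, but not on $\tau$, $t_0$, $\kappa$,
$\gamma$ or $r$.
\end{proposition}

\begin{proof}
Fix $t_0\in(t_*,\tau)$ such that $\vm_*:=\vm(t_0)\in W^2$, which is true for a.e.\
$t_0$. We use the backward time $\theta=t_0-t\in(0,t_0)$ and denote $\partial_\theta$ by
a prime. For a function $f$ we write $\hat f(\theta)=f(t_0-\theta)-f(t_0)$. The
quantities $\vR$ and $\cD$ are evaluated at $t_0-\theta$. Then \eqref{sys} reads
\begin{equation}\label{back}
\hat\vp'+\vR=-\Delta\vm_*-\Delta\hat\vm.
\end{equation}
We test it by
\[\boldsymbol\Xi=(\theta^{-\gamma}\hat\vm)'
=\theta^{-\gamma}\hat\vm'-\gamma\theta^{-1-\gamma}\hat\vm.\]
The functions $\hat\vp'$ and $\theta^\gamma\boldsymbol\Xi$ belong to $L^p(0,t_0;H^2_*)$,
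where $H^2_*$ stands for $H\times H$; for the latter we use Hardy's inequality in
$L^p$. Since $\gamma<1-2/p$, the product $(\hat\vp'+\vR,\boldsymbol\Xi)$ is integrable
on $(0,t_0)$. For the same reason
$X:=\int_0^{t_0}\theta^{-\gamma}\cD\de\theta$ is finite.

\emph{The diffusion terms.} For $\eps\in(0,t_0)$,
\[-\int_\eps^{t_0}(\Delta\vm_*,\boldsymbol\Xi)\de\theta
=t_0^{-\gamma}(\nabla\vm_*,\nabla\hat\vm(t_0))
+\eps^{-\gamma}(\Delta\vm_*,\hat\vm(\eps)).\]
The last term vanishes as $\eps\to0$, because $\norm{\hat\vm(\eps)}=O(\eps^{1-1/p})$.
Next, $-(\Delta\hat\vm,\hat\vm')=\frac12(\norm{\nabla\hat\vm}^2)'$, so an integration by
parts in $\theta$ gives
\[-\int_\eps^{t_0}(\Delta\hat\vm,\boldsymbol\Xi)\de\theta
=\Big[\tfrac12\theta^{-\gamma}\norm{\nabla\hat\vm}^2\Big]_\eps^{t_0}
-\frac\gamma2\int_\eps^{t_0}\theta^{-1-\gamma}\norm{\nabla\hat\vm}^2\de\theta.\]
We drop the non-positive boundary term at $\eps$, bound the terms at $t_0$ by
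\eqref{en1}, and let $\eps\to0$. This yields
\begin{equation}\label{w1}
\int_0^{t_0}(\hat\vp'+\vR,\boldsymbol\Xi)\de\theta
+\frac\gamma2\int_0^{t_0}\theta^{-1-\gamma}\norm{\nabla\hat\vm}^2\de\theta\le C.
\end{equation}

\emph{The time derivative.} By \eqref{alg},
\[(\hat\vp',\boldsymbol\Xi)=(\hat\phi',(\theta^{-\gamma}\hat z)')
+(\hat w',(\theta^{-\gamma}\hat w)')-(\hat\phi',(\theta^{-\gamma}\hat K)').\]
For a.e.\ $x$ we apply Lemma \ref{whardy} twice: to $y=\phi(x,t_0-\cdot)$ with
$g=G(x,\cdot)$, and to $y=w(x,t_0-\cdot)$ with $g(s)=s$. In the second case the Hardy
constant is at most $2\le\kappa$. After integration over $\Omega$, the boundary terms
are at most
\[\gamma t_0^{-1-\gamma}\big(\norm{\hat\phi(t_0)}\norm{\hat z(t_0)}
+\norm{\hat w(t_0)}^2\big)\le C.\]
Moreover, $\norm{(\theta^{-\gamma}\hat K)'}\le C\theta^{-\gamma}$ by \eqref{en1}, and
$\int_0^{t_0}\theta^{-\gamma}\de\theta\le C$ because $\gamma\le3/5$. Therefore
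\begin{equation}\label{w2}
\int_0^{t_0}(\hat\vp',\boldsymbol\Xi)\de\theta\ge\delta X-C-CX^{1/2}.
\end{equation}

\emph{The reaction terms.} By Fubini's theorem,
\[\int_0^{t_0}\norm{(\theta^{-\gamma}\hat f)'}_{3/2}\de\theta
\le2\int_0^{t_0}\theta^{-\gamma}\norm{\hat f'}_{3/2}\de\theta.\]
We use this for $f=z,w,K$. Since $\vR$ is bounded in $L^3(\Omega)$, from \eqref{alg},
\eqref{en1} and \eqref{en2} we obtain
\begin{equation}\label{w3}
\Big|\int_0^{t_0}(\vR,\boldsymbol\Xi)\de\theta\Big|
\le C\int_0^{t_0}\theta^{-\gamma}(1+\cD^{1/2})\de\theta\le C+CX^{1/2}.
\end{equation}
As $X$ is finite, \eqref{w1}--\eqref{w3} imply \eqref{west}.

\emph{Higher integrability.} For $0<\ell\le t_*$ write
$\nabla\vm(t_0)=f_1-f_2$, where
\[f_1=\frac1\ell\int_0^\ell\nabla\vm(t_0-\theta)\de\theta,\qquad
f_2=\frac1\ell\int_0^\ell\nabla\hat\vm(\theta)\de\theta.\]
By \eqref{west}, \eqref{en2} and $V\hookrightarrow L^6(\Omega)$, we have
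$\norm{f_1}_6^2\le C\ell^{\gamma-1}$ and $\norm{f_2}^2\le C\gamma^{-1}\ell^\gamma$.
Given $\lambda\ge1$, choose $\ell=t_*\lambda^{-4/(3-2\gamma)}$. Chebyshev's inequality
gives
\[|\{|\nabla\vm(t_0)|>\lambda\}|
\le C\lambda^{-6}\ell^{3\gamma-3}+C\gamma^{-1}\lambda^{-2}\ell^\gamma
\le C\gamma^{-1}\lambda^{-r_\gamma}.\]
Integration in $\lambda$ proves \eqref{Lr} for a.e.\ $t_0$. It then holds for every
$t_0\in[t_*,\tau]$, since $\nabla\vm$ is continuous on $\overline{Q_\tau}$.
\end{proof}

\subsection{Global maximal regularity}

We first show that a modulus of continuity for $\phi$ controls the full norm. Working
with $\vm$, we only have to deal with homogeneous Neumann conditions.

\begin{lemma}\label{cont}
Let $\mathcal M$ be a compact subset of $\mathcal C^0(\overline{Q_T})$. There are
$\eps,C>0$ with the following property. If $\tau<t^+$ and $|\phi-\zeta|\le\eps$ on
$Q_\tau$ for some $\zeta\in\mathcal M$, then
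\begin{equation}\label{Ebound}
\norm\vp_{E(\tau)}+\norm\vm_{E(\tau)}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the definition of $\vm$ in time and using \eqref{sys}, we get
\[\partial_t\vm-\mathbb M(\phi)\Delta\vm=\mathbb M(\phi)\vR-(\partial_tK,0),\qquad
\mathbb M(s)=\begin{pmatrix}b(\cdot,s)+\chi^2&-\chi\\-\chi&1\end{pmatrix}.\]
The matrix is positive definite, as its determinant is $b\ge b_0$. For each
$\zeta\in\mathcal M$, Theorem \ref{linear} applies to $\mathbb M(\zeta)$. If
$\sup_{Q_\tau}|\phi-\zeta|$ is less than some $\eps_\zeta\in(0,1)$, the term
$(\mathbb M(\phi)-\mathbb M(\zeta))\Delta\vm$ can be absorbed in its estimate. We cover
$\mathcal M$ by finitely many balls with centres $\zeta$ and radii $\eps_\zeta/4$, and
take for $\eps$ the least of these radii. Then $\phi$ is bounded, and \eqref{Kt} gives
\[\norm\vm_{E(\tau)}\le C\big(1+\norm\vm_{L^p(0,\tau;W^{1,p}(\Omega))}\big).\]
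Now $\norm\vm_{W^{1,p}}\le\eta\norm\vm_{W^{2,p}}+C_\eta\norm\vm$ for every $\eta>0$,
and $\norm\vm\le C$ by \eqref{en1}. Hence $\norm\vm_{E(\tau)}\le C$.

It follows that $\partial_t\vp=\Delta\vm+\vR$ is bounded in $L^p(Q_\tau)$. Also,
$z=\mu+\chi w+K$ is bounded in $L^p(0,\tau;W^{2,p}(\Omega))$, with bounded gradient.
The identity
\begin{equation}\label{gradphi}
b\,\nabla\phi=\nabla z-B\phi\nabla a
\end{equation}
bounds $\nabla\phi$ in $L^\infty(Q_\tau)$. Differentiating it once more bounds
$D^2\phi$ in $L^p(Q_\tau)$. As $\sigma=w-\chi(1-\phi)$, we obtain \eqref{Ebound}.
\end{proof}

\begin{lemma}\label{short}
There is $t_*\in(0,T)$, depending on the same quantities as $C$, such that $t^+>t_*$
and \eqref{Ebound} holds with $\tau=t_*$.
\end{lemma}

\begin{proof}
Let $\eps$ be given by Lemma \ref{cont} for $\mathcal M=\{\phi_0\}$. Suppose that
$\tau<t^+$ is the first time at which $\norm{\phi(\tau)-\phi_0}_\infty=\eps$. By
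\eqref{Ebound} and the Gagliardo-Nirenberg inequality,
\[\eps\le C\norm{\phi(\tau)-\phi_0}_p^{1-N/p}\le C\tau^{(1-1/p)(1-N/p)}.\]
So such a time, if it exists, exceeds a fixed $t_*\in(0,T)$. Thus \eqref{Ebound} holds
whenever $\tau\le t_*$ and $\tau<t^+$, and Theorem \ref{local} gives $t^+>t_*$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\in\{2,3\}$ and $p\in(N+2,\infty)$, and assume A1--A7 and B1--B8. Then
\eqref{phi}--\eqref{ic} has a unique solution on the whole of $[0,T]$ with
\[\phi,\mu,\sigma\in W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))
\cap\mathcal C^0([0,T];W^{2-2/p,p}(\Omega)).\]
Its norm in this space is bounded uniformly for $(u,v)$ in bounded subsets of
$L^\infty(Q_T)^2$.
\end{theorem}

\begin{proof}
Let $t_*$ be as in Lemma \ref{short}, and let $\tau\in(t_*,t^+)$. We claim that there
are $r\in(N,6)$ and $C$, both independent of $\tau$, such that
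\begin{equation}\label{claim}
\sup_{t\in[0,\tau]}\norm{\nabla\vm(t)}_r\le C.
\end{equation}
By Lemma \ref{short}, only the times $t\ge t_*$ need to be considered.

\emph{The case $N=3$.} Let $\kappa=\max\{2,\varkappa_F\}<3$. The inequality
$\gamma\kappa<1+\gamma$ holds at $\gamma=1/2$, hence also for some
$\gamma\in(1/2,3/5)$. Then $r_\gamma>3$, and \eqref{claim} follows from \eqref{Lr}.

\emph{The case $N=2$.} Let $L=1+\max_{\overline{Q_\tau}}|z|$. For $s\in I_x$ we have
$|G(x,s)|\le L$, and so $b_0\le b(x,s)\le CL^2$ by \eqref{growth}. By Proposition
\ref{hconst}(i), we may apply Proposition \ref{weighted} with
\[\kappa=C_1L,\qquad\gamma=\frac1{2\kappa}\le\frac14,\qquad\delta=\frac12,\]
where $C_1\ge2$ is independent of $\tau$. For $t\in[t_*,\tau]$ we obtain
\begin{equation}\label{twod}
\int_\Omega|\nabla\vm(t)|^{2+\gamma}\de x\le C\gamma^{-2}.
\end{equation}
It remains to bound $L$. Let $q=2+\gamma/8$. H\"older's inequality, \eqref{en1} and
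\eqref{twod} give
\[\int_\Omega|\nabla\vm|^q\le\Big(\int_\Omega|\nabla\vm|^2\Big)^{7/8}
\Big(\int_\Omega|\nabla\vm|^{2+\gamma}\Big)^{1/8}\le C\gamma^{-1/4},\]
so that $\norm{\nabla\vm(t)}_q\le C\gamma^{-1/8}$. Since $\Omega$ satisfies a cone
condition,
\[|\vm(x,t)|\le C\norm{\vm(t)}_1+C\int_\Omega\frac{|\nabla\vm(y,t)|}{|x-y|}\de y.\]
The conjugate exponent $q'$ satisfies $2-q'\ge\gamma/16$ and $1/q'\le5/8$. Hence the
$L^{q'}(\Omega)$ norm of $|x-\cdot|^{-1}$ is at most $C\gamma^{-5/8}$, and
\[\norm{\vm(t)}_\infty\le C\gamma^{-3/4}\le CL^{3/4}.\]
Now $z=\mu+\chi w+K$, where $K$ is bounded by \eqref{en1}. On $[0,t_*]$ the function
$z$ is bounded by Lemma \ref{short}. Thus $L\le C+CL^{3/4}$, that is, $L\le C$. So
$\gamma$ is bounded away from zero independently of $\tau$, and \eqref{twod} proves
\eqref{claim}.

\emph{Conclusion.} By \eqref{claim}, \eqref{en1} and \eqref{gradphi}, $\phi(t)$ is
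bounded in $W^{1,r}(\Omega)$. By Proposition \ref{energy},
$\norm{\phi(t)-\phi(t')}\le C|t-t'|^{1/2}$. As $r>N$, the functions on $Q_T$ obeying
these two bounds form a relatively compact subset of $\mathcal C^0(\overline{Q_T})$.
Let $\mathcal M$ be its closure, which does not depend on $\tau$. It contains
$(x,t)\mapsto\phi(x,\min\{t,\tau\})$. Lemma \ref{cont} therefore gives \eqref{Ebound}
for all $\tau<t^+$, with a single constant. By Theorem \ref{local}, $t^+=T$ and the
solution is unique. The bound in $E(T)$ follows on letting $\tau\to T$.
\end{proof}

\begin{corollary}\label{quartic}
Let $F=F_{\rm reg}$ and $N\in\{2,3\}$, and assume A1, A2, A6, A7, B1 and B3--B6. Then
the conclusion of Theorem \ref{main} holds whenever
\[\chi^2<B\min_{\overline\Omega}a-A.\]
\end{corollary}

\begin{proof}
Since $F''_{\rm reg}(s)=3s^2-1$, the displayed condition is A3. Hypotheses A4, A5, B2
and B7 are clear, and B8 follows from Remark \ref{examples}.
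\end{proof}

\begin{remark}\label{open}
The range in Corollary \ref{quartic} is the full parabolic range: if the opposite
strict inequality holds, the diffusion matrix has a negative eigenvalue at $\phi=0$ on
an open subset of $\Omega$. On the other hand, we do not know whether B8, or the bound
on $F''$ in B7, can be dropped when $\chi>0$. Neither is needed in \cite{F} for
$\chi=0$. In particular, we make no claim in three dimensions for general polynomial
potentials of degree six or more.
\end{remark}

\section{Optimal control problem}\label{s5}

We keep the hypotheses of Theorem \ref{main}, fix the initial data, and assume:
\begin{enumerate}[label=\textbf{C\arabic*.},itemsep=0pt]
\item $\alpha_\Omega,\alpha_Q,\beta_\Omega,\beta_Q,\alpha_u,\beta_v\ge0$.
\item $\phi_\Omega,\sigma_\Omega\in H$ and $\phi_Q,\sigma_Q\in L^2(Q_T)$.
\item $u_{\min}\le u_{\max}$ and $v_{\min}\le v_{\max}$, and these functions belong to
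 $L^\infty(Q_T)$.
\end{enumerate}
The control-to-state operator $\mathcal S:(u,v)\mapsto(\phi,\sigma)$ maps bounded
subsets of $L^\infty(Q_T)^2$ to bounded subsets of $E(T)^2$.

\begin{theorem}
Problem \textup{(CP)} has at least one solution.
\end{theorem}

\begin{proof}
Take a minimising sequence. Along a subsequence, the controls converge weakly$^*$ to a
pair in $\Uad\times\Vad$. The corresponding $\vp$ and $\vm$ converge weakly in
$E(T)^2$, and thus uniformly. This suffices to pass to the limit in
\eqref{phi}--\eqref{ic}. By uniqueness, the limit is the state of the limit controls,
and we conclude by weak lower semicontinuity of $\mathcal J$.
\end{proof}

\subsection{Linearised system and differentiability}

Fix a control $(\bar u,\bar v)$, and mark the corresponding state variables by a bar.
Let $\phi$ be the first component of another state. For $f=b(x,\cdot),P',h'$ set
$\widetilde f=\int_0^1f(\bar\phi+s(\phi-\bar\phi))\de s$. For $\vxi,\vpi\in V\times V$
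define
\begin{align*}
\mathfrak a_\phi(t;\vxi,\vpi)={}&(\nabla\eta,\nabla\pi_1)+(\nabla\omega,\nabla\pi_2)
+(\widetilde{h'}\,\bar u\,\xi_1,\pi_1)\\
&-\big(P(\phi)(\omega-\eta)+\widetilde{P'}(\bar w-\bar\mu)\xi_1,\ \pi_1-\pi_2\big),
\end{align*}
where $\omega=\xi_2-\chi\xi_1$ and $\eta=\widetilde b\,\xi_1-\chi\omega-BJ*\xi_1$. By
Theorem \ref{main}, all the coefficients are bounded, and so is $\nabla\widetilde b$.
Moreover,
\[(\nabla\eta,\nabla\xi_1)+(\nabla\omega,\nabla\xi_2)
=\int_\Omega\big(\widetilde b\,|\nabla\xi_1|^2+|\nabla\omega|^2\big)
+(\xi_1\nabla\widetilde b-B\nabla J*\xi_1,\nabla\xi_1).\]
Thus $\mathfrak a_\phi$ is bounded and
$\mathfrak a_\phi(t;\vxi,\vxi)\ge c\norm\vxi_V^2-C\norm\vxi^2$ with $c>0$, uniformly for
bounded controls. By Lions' theorem, the evolution problems associated with
$\mathfrak a_\phi$ and with its transpose, with data in $L^2(0,T;V^*)$ and $H$, are
well posed in
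\[\mathbb W=\big(H^1(0,T;V^*)\cap L^2(0,T;V)\big)^2
\hookrightarrow\mathcal C^0([0,T];H\times H).\]
In particular, for $k_1,k_2\in L^2(Q_T)$ the \emph{linearised system}
\begin{equation}\label{lin}
\langle\partial_t\vxi,\vpi\rangle+\mathfrak a_{\bar\phi}(t;\vxi,\vpi)
=-(h(\bar\phi)k_1,\pi_1)+(k_2,\pi_2)\quad\forall\vpi\in V\times V,\qquad\vxi(0)=0,
\end{equation}
has a unique solution $\vxi\in\mathbb W$, which depends linearly and continuously on
$\boldsymbol k=(k_1,k_2)$.

\begin{theorem}\label{frechet}
If $\boldsymbol k$ stays bounded in $L^\infty(Q_T)^2$ and tends to zero in
$L^2(Q_T)^2$, then
\[\norm{\mathcal S(\bar u+k_1,\bar v+k_2)-\mathcal S(\bar u,\bar v)-\vxi}_{\mathbb W}
=o\big(\norm{\boldsymbol k}_{L^2(Q_T)}\big).\]
In particular, $\mathcal S:L^\infty(Q_T)^2\to\mathbb W$ is Fr\'echet-differentiable.
\end{theorem}

\begin{proof}
Let $\vp=\mathcal S(\bar u+k_1,\bar v+k_2)$. The difference $\vp-\bar\vp$ solves
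\eqref{lin} with $\mathfrak a_\phi$ and $h(\phi)$ in place of $\mathfrak a_{\bar\phi}$
and $h(\bar\phi)$. Hence
$\norm{\vp-\bar\vp}_{\mathbb W}\le C\norm{\boldsymbol k}_{L^2(Q_T)}$. Since $\vp$ is
bounded in $E(T)^2$, compactness gives $\phi\to\bar\phi$ in
$\mathcal C^0([0,T];\mathcal C^1(\overline\Omega))$. So
$\mathfrak a_\phi\to\mathfrak a_{\bar\phi}$ in norm, uniformly in time. The remainder
$\vp-\bar\vp-\vxi$ solves \eqref{lin} with right-hand side
\[(\mathfrak a_{\bar\phi}-\mathfrak a_\phi)(t;\vp-\bar\vp,\vpi)
-((h(\phi)-h(\bar\phi))k_1,\pi_1).\]
The norm of this functional in $L^2(0,T;V^*)^2$ is
$o(\norm{\boldsymbol k}_{L^2(Q_T)})$, and the claim follows.
\end{proof}

\subsection{Adjoint system and optimality conditions}

The \emph{adjoint state} is the unique $\vpi\in\mathbb W$ such that, for all
$\vxi\in V\times V$,
\begin{equation}\label{adj}
\begin{gathered}
-\langle\partial_t\vpi,\vxi\rangle+\mathfrak a_{\bar\phi}(t;\vxi,\vpi)
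=\alpha_Q(\bar\phi-\phi_Q,\xi_1)+\beta_Q(\bar\sigma-\sigma_Q,\xi_2),\\
\vpi(T)=\big(\alpha_\Omega(\bar\phi(T)-\phi_\Omega),\
\beta_\Omega(\bar\sigma(T)-\sigma_\Omega)\big).
\end{gathered}
\end{equation}
With $q_1=-\Delta\pi_1+P(\bar\phi)(\pi_1-\pi_2)$ and
$q_2=-\Delta\pi_2-P(\bar\phi)(\pi_1-\pi_2)$, this is the weak form of
\begin{align*}
&-\partial_t\pi_1+(AF''(\bar\phi)+Ba)q_1-BJ*q_1-\chi q_2\\
&\qquad-P'(\bar\phi)(\bar w-\bar\mu)(\pi_1-\pi_2)+h'(\bar\phi)\bar u\pi_1
=\alpha_Q(\bar\phi-\phi_Q),\\
&-\partial_t\pi_2+q_2-\chi q_1=\beta_Q(\bar\sigma-\sigma_Q),
\end{align*}
with $\dn\vpi=0$. For $\chi=0$ it reduces to the adjoint system of \cite{F}.

\begin{theorem}
If $(\bar u,\bar v)$ solves \textup{(CP)}, then for all $(u,v)\in\Uad\times\Vad$
\[\int_{Q_T}(\alpha_u\bar u-h(\bar\phi)\pi_1)(u-\bar u)
+\int_{Q_T}(\beta_v\bar v+\pi_2)(v-\bar v)\ge0.\]
\end{theorem}

\begin{proof}
Let $\vxi$ solve \eqref{lin} with $\boldsymbol k=(u-\bar u,v-\bar v)$. The admissible
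set is convex. Hence, by Theorem \ref{frechet} and the chain rule,
\[(\vpi(T),\vxi(T))+\int_{Q_T}\big(\alpha_Q(\bar\phi-\phi_Q)\xi_1
+\beta_Q(\bar\sigma-\sigma_Q)\xi_2\big)
+\int_{Q_T}(\alpha_u\bar uk_1+\beta_v\bar vk_2)\ge0.\]
We test \eqref{lin} by $\vpi$ and \eqref{adj} by $\vxi$, subtract, and integrate in
time. This shows that the first two terms add up to
$\int_{Q_T}(-h(\bar\phi)\pi_1k_1+\pi_2k_2)$, which completes the proof.
\end{proof}

\end{document}
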